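\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nosep,leftmargin=*,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\NS}{\mathrm{NS}}\newcommand{\PC}{\mathrm{PC}}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rows}{rows}\DeclareMathOperator{\cols}{cols}
\title{Uniform polynomial consequences and matching designs\\[3pt]
\large A short proof of the four-way degree classification}
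\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, elementary proof of Riis's classification of
uniform polynomial consequences in positive characteristic. The least
Nullstellensatz or Polynomial Calculus degree of a uniform request is
bounded, is at least linear in the universe size, mixes these behaviours
periodically, or fluctuates with finite linear peaks. The case that
occurs is the same for the two systems.

The proof rests on one property of the bijection principle: its designs
extend to higher degree when the two sides have sizes congruent modulo a
suitable power of the characteristic. We show that such designs relabel
derivations as actual bijections do. We prove the extension property by
writing down a power series and cancelling its collisions. No
representation theory or field extension is needed, and all primes are
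treated together. The original bounds are retained, and for indexed
targets the slope of the linear lower bound is doubled.
\end{abstract}

\section{Introduction}\label{sec:intro}
A proof survives a renaming of its universe. Let $\Gamma_n$ be a system
of polynomial equations produced by fixed rules on $n$ labels, and
suppose that a target $G^{(n)}=0$, produced in the same way, has a
derivation of small degree. We ask whether the derivation can be renamed
into a universe of a different size $m$. No bijection is available for
this purpose. In characteristic $p$, however, there is a substitute
whenever $n$ and $m$ are large enough and agree modulo a suitable power
of $p$. This paper derives the four-way classification of degree profiles
from that substitute.

Two proof systems are considered. In \emph{Nullstellensatz}
(NS)~\cite{BIKPP}, one proves $G$ by exhibiting an identity
$G=\sum_f a_ff$ over the axioms $f$, and pays the largest degree of a
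product $a_ff$. In \emph{Polynomial Calculus} (PC)~\cite{CEI}, one reaches
$G$ from the axioms by linear combinations and multiplications by a
variable, and pays the largest degree of a line. Boolean equations are
available only if they are among the axioms.

\paragraph{The earlier classification.}
Building on Ajtai~\cite{Ajtai} and Kraj\'i\v cek~\cite{Krajicek},
Riis~\cite{Riis08} found four types of uniform refutation problem, with
lower bounds $\Omega(\log n)$ for NS and $\Omega(\log\log n)$ for PC.
He recently made both bounds linear and extended the classification to
uniform targets~\cite{Riis}. His proof, which is the only one we know,
occupies Sections~4--10 of that paper. It constructs an exact deletion
functor on a category of modular representations of symmetric groups.
The ingredients include a generic nilpotent operator over an extension
field, a splitting of zero-marginal spaces, a forcing theorem for rook
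placements, and a common projector, with separate arguments for odd
characteristic. A tensor pairing then detects the targets, and a bound on
submodule chains compares NS with PC. The proof below needs none of these
constructions.

\paragraph{The four degree profiles.}
Write $h(n)$ for the degree needed to derive the requested targets at
size $n$. The alternatives, stated exactly in
Theorem~\ref{thm:classification}, are as follows.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Type & Recurring finite values & Behaviour of $h$ at large sizes\\
\midrule
$\mathrm T_1$ & Finitely many & Bounded\\
$\mathrm T_2$ & None & At least linear\\
$\mathrm T_3$ & Finitely many & Bounded or at least linear, according to residue\\
$\mathrm T_4$ & Infinitely many & Finite liminf, with finite linear peaks\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{From matching designs to a linear bound.}
A \emph{design} of degree $r$ assigns a weight to each matching of at most
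$r$ edges between $[n]$ and $[m]$. The weights obey the linear equations
satisfied by the marginals of a random bijection. A design acts on a
monomial by relabelling it in all possible ways and summing with these
weights. This action takes axioms to linear combinations of axioms.

Multiplication is the only delicate inference. To relabel $x_vf$, we first
relabel $x_v$ and then apply the conditioned design to $f$. Conditioning
uses up degree, and a PC proof may multiply arbitrarily often. The loss
is repaired by one theorem: every design of lower degree extends to
degree $r$, provided $n,m\ge2r-1$ and $n\equiv m$ modulo a power of $p$
exceeding $r$. Hence derivability in degree $d$ is periodic in the
universe size, with onset and period $O(d)$. The classification follows
from this periodicity. Relabelling also preserves the number of rounds of
multiplication, which gives the NS--PC comparison.

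The extension theorem is proved in two steps. If edges are allowed to
collide, an explicit power series gives the extension; this is the only
use of the characteristic. The collisions are then cancelled by products
of differences, first with the help of auxiliary labels and finally
without them.

\paragraph{Algebraic antecedents.}
Designs are the standard witnesses for NS lower bounds~\cite{Buss}, and
Beame and Riis constructed them for the bijection
principle~\cite{BeameRiis}. For the injection principle, extension of
designs is dual to Razborov's description of the low-degree
consequences~\cite{Razborov}; Braun gives a homological proof over
$\mathbb F_2$~\cite{Braun}. When $n=m$, designs are the partition-algebra
invariants studied by Bowman, Doty and Martin~\cite{BDM}; see also
Donkin~\cite{Donkin}. Periodicity with a linear stable range for
representations of symmetric groups is due to Harman~\cite{Harman}.

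The closest antecedent lies in~\cite{Riis} itself. Section~14 there
proves the extension theorem, with $2r$ in place of $2r-1$, by a signed
rewriting procedure, an independence argument and a count of rewriting
histories. It combines extension with conditioning to obtain a PC lower
bound for one system, which serves the examples of that paper. Our
contributions are the observation that this property implies the whole
classification, and a short new proof of the property. Of the two
combinatorial lemmas in that proof, Lemma~\ref{lem:differences} adapts the
classical generation of null designs by products of
differences~\cite{GJ,GLL}, and Lemma~\ref{lem:spare} is a polynomial form
of the partition of unity in~\cite[Lemma~7.3]{Riis}, with the same
induction. The deductions in Section~\ref{sec:classification}, and the
last paragraph of Section~\ref{sec:comparison}, also follow~\cite{Riis}.
All of these arguments are given in full, and no cited result is assumed.

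\paragraph{Outline of the paper.}
Section~\ref{sec:systems} fixes the definitions.
Section~\ref{sec:classification} states periodicity and deduces the four
profiles. Section~\ref{sec:transfer} derives periodicity from the
extension theorem, which is proved in Sections~\ref{sec:series}
and~\ref{sec:collisions}. Section~\ref{sec:comparison} shows that NS and
PC have the same type.

\section{Uniform requests and their degree}\label{sec:systems}
Throughout, $K$ is a field of characteristic $p>0$,
$[n]=\{0,\ldots,n-1\}$, and $\deg0=0$. The setting is that
of~\cite[Section~2]{Riis}.

\subsection{Axioms and targets}
A \emph{basis system} is a set $\mathcal U$ on which the permutations of
$\NN$ act, together with finite supports $\supp u\subset\NN$ of bounded
size. We require that $\supp(gu)=g(\supp u)$, that $gu=u$ if $g$ fixes
$\supp u$ pointwise, and that the set $\mathcal U_n$ of objects supported
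in $[n]$ is finite. For an injection $P$ defined on $\supp u$, we may
therefore write $Pu$ for $gu$, where $g$ is any permutation extending $P$.

\begin{definition}[Uniform request]
A uniform request has three basis systems: variable indices $\mathcal V$,
axiom indices $\mathcal A$ and target indices $\mathcal B$, with supports
of size at most $k\ge1$, $s$ and $t$ respectively. The support of a
monomial $\mu$ in the variables $x_v$ is the union of the supports of its
variables. The request also has coefficients $c(a,\mu),\gamma(b,\mu)\in K$,
unchanged when a permutation is applied to both arguments, and zero when
$\deg\mu>D$ and $\deg\mu>D_G$ respectively. At size $n$ its axioms and
targets are
\[
 f_{a,n}=\sum_{\supp\mu\subseteq[n]}c(a,\mu)\mu\quad(a\in\mathcal A_n),
 \qquad
 G_b^{(n)}=\sum_{\supp\mu\subseteq[n]}\gamma(b,\mu)\mu\quad(b\in\mathcal B_n).
\]
For $\mathrm S\in\{\NS,\PC\}$, the \emph{profile} $h_{\mathrm S}(n)$ is
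the least $d\ge0$ such that every target at size $n$ has an
$\mathrm S$-derivation of degree at most $d$ from the axioms at size $n$.
It is $\infty$ if there is no such $d$.
\end{definition}

The profile of one target orbit is obtained by taking $\mathcal B$ to be
that orbit. A fully invariant target has $t=0$, and refutation is the
case $G^{(n)}=1$.

Fix $n_0\ge\max\{1,kD+s\}$ and put $n_*=\max\{n_0,kD_G+t\}$. For
$n\ge n_*$, every orbit of axiom or target indices is represented at size
$n$. Moreover, any monomial with $c(a,\mu)\ne0$ can be moved into $[n]$
by a permutation fixing $\supp a$ pointwise. Thus
\begin{equation}\label{eq:stable}
 \text{for $n\ge n_*$, the degree of $f_{a,n}$ depends only on the orbit of $a$,}
\end{equation}
and the same holds for $G_b^{(n)}$ and $b$.

\subsection{The consequence spaces}
Let $W_d(n)$ be the space of polynomials of degree at most $d$ in the
variables $x_v$, $v\in\mathcal V_n$, with $W_{-1}(n)=0$. Define subspaces
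\begin{align*}
 I_d(n)&=\Span\{\mu f_{a,n}:\deg\mu+\deg f_{a,n}\le d\},\\
 V_{d,0}(n)&=\Span\{f_{a,n}:\deg f_{a,n}\le d\},\\
 V_{d,j+1}(n)&=V_{d,j}(n)+\sum_{v\in\mathcal V_n}
                 x_v\bigl(V_{d,j}(n)\cap W_{d-1}(n)\bigr),
\end{align*}
and put $C_d(n)=\bigcup_jV_{d,j}(n)$. Expanding multipliers into monomials
shows that $I_d(n)$ consists of the polynomials with NS derivations of
degree at most $d$. Likewise $C_d(n)$ consists of those with PC
derivations of degree at most $d$, by induction on the lines in one
direction and on $j$ in the other. The chain $(V_{d,j}(n))_j$ is constant
from its first repetition onwards. We therefore have
\begin{equation}\label{eq:spaces}
 I_d(n)\subseteq C_d(n),\qquad V_{d,j}(n)\subseteq I_{d+j}(n),\qquad
 C_d(n)=V_{d,j}(n)\quad\text{if }j\ge\dim W_d(n).
\end{equation}
Here the first inclusion multiplies an axiom by one variable at a time,
and the second is an induction on $j$.

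\section{Periodicity and the four degree profiles}\label{sec:classification}
Fix a uniform request, and let $h$ be its NS or PC profile. The following
theorem is proved in Section~\ref{sec:transfer}.

\begin{theorem}[Periodicity]\label{thm:periodicity}
Let $d\ge1$, put $r=\max\{kd,s\}$, and let $q>r$ be a power of $p$. If
\[
 n,m\ge\max\{n_*,\,2r+t-1\},\qquad n\equiv m\pmod q,
\]
then $h(n)\le d$ if and only if $h(m)\le d$. The condition $h(n)=0$
holds for all $n\ge n_*$ or for none.
\end{theorem}

\subsection{The classification}
Choose any integers $\kappa\ge k$ and $\sigma\ge s+t/2$, and put
$R(d)=\kappa d+\sigma$. Set $N(0)=n_*$ and $Q(0)=1$. For $d\ge1$ let
$N(d)=\max\{n_*,2R(d)+1\}$, and let $Q(d)$ be the least power of $p$
exceeding $R(d)$. Since $R(d)\ge r$ and $2R(d)\ge2r+t$,
Theorem~\ref{thm:periodicity} applies with onset $N(d)$ and any period
$p^a>R(d)$. Let
\[
 \beta(n)=\left\lfloor\frac{\max\{n-2\sigma-1,0\}}{2\kappa}\right\rfloor,
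\]
and let $E(h)$ be the set of finite values that $h$ takes infinitely often.

\begin{theorem}[Four-way classification]\label{thm:classification}
The profile $h$ has exactly one of the following types.
\begin{enumerate}[label=\textup{T\arabic*.}]
\item $h$ is eventually bounded by a finite constant.
\item $E(h)=\varnothing$, and $h(n)>\beta(n)$ for all $n\ge n_*$.
\item $h$ is not eventually bounded, and $E(h)$ has a largest element $e$.
There is a nonempty proper set $U$ of residue classes modulo $Q(e)$ such
that, in the range $n\ge N(e)$, the profile is constant and at most $e$ on
each class in $U$, and $h(n)>\beta(n)$ on the other classes.
\item $E(h)$ is infinite. There are arbitrarily large $d\in E(h)$, each
with a size $n\ge d$ at which
\[
 h(n)=d,\qquad n\le(p+2)R(d),\qquad\text{so that}\quad
 \frac{n}{(p+2)\kappa}-\frac\sigma\kappa\le h(n)<\infty.
\]
\end{enumerate}
The liminf of $h$ is $\infty$ in \textup{T2} and is $\min E(h)$ otherwise.
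The NS and PC profiles of a request have the same type.
\end{theorem}

The choice $(\kappa,\sigma)=(2k,s+t)$ gives Theorems~3.1 and~3.2
of~\cite{Riis}. The choice $(k,s)$, for $t=0$, gives the sharper
Corollary~3.3 there. The choice $(k,s+\lceil t/2\rceil)$ extends the
sharper slope to all indexed targets.

\begin{proof}
For $d'\le d$ we have $N(d')\le N(d)$ and $Q(d')\mid Q(d)$. Periodicity at
all thresholds up to $d$ therefore gives
\begin{equation}\label{eq:periodic}
 n,m\ge N(d),\quad n\equiv m\pmod{Q(d)},\quad h(n)\le d
 \quad\Longrightarrow\quad h(m)=h(n).
\end{equation}
Thus $d\in E(h)$ exactly when $h(n)=d$ for some $n\ge N(d)$. For
$n\ge n_*$, the definition of $\beta$ gives $N(\beta(n))\le n$. Hence
\begin{equation}\label{eq:gap}
 h(n)\in E(h)\quad\text{or}\quad h(n)>\beta(n)\qquad(n\ge n_*).
\end{equation}

If $E(h)$ is empty, this is T2. Suppose that $e=\max E(h)$ exists. By
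\eqref{eq:periodic}, beyond $N(e)$ each class modulo $Q(e)$ carries either
one value at most $e$ or only values above $e$. Let $U$ collect the
classes of the first kind; it is nonempty because $e$ recurs. On the
others, \eqref{eq:gap} gives $h(n)>\beta(n)$. We obtain T1 if $U$ contains
every class, and T3 otherwise.

Suppose that $E(h)$ is infinite, and take $d\in E(h)$ large enough that
$N(d)=2R(d)+1$. By \eqref{eq:periodic}, $h(n)=d$ for some $n$ with
$N(d)\le n<N(d)+Q(d)$. Since $Q(d)\le pR(d)$, this gives T4.

An eventually bounded profile has finite nonempty $E(h)$, so the types
exclude one another. The formula for the liminf holds because each finite
value outside $E(h)$ occurs only finitely often. Agreement of the types is
Theorem~\ref{thm:comparison}.
\end{proof}

\subsection{The consequence for proof size}
Store a polynomial of degree $d$ in $v=|\mathcal V_n|$ variables as the
list of all its $\binom{v+d}{d}$ coefficients, zeros included. The size
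of a derivation is the total length of its PC lines or of its nonzero NS
multipliers. Let $S(n)$ be the least size sufficient for each target at
size $n$.

\begin{corollary}
Along any set of sizes on which $h$ is bounded, $S(n)=n^{O(1)}$. Along any
set on which $h(n)=\Omega(n)$, we have $S(n)\ge2^{\Omega(n)}$. In
particular, the peaks in \textup{T4} have finite, at least exponential size.
\end{corollary}
\begin{proof}
For fixed $d$, the dimension $w=\dim W_d(n)$ is polynomial in $n$. An NS
certificate needs at most $w$ products $\mu f_{a,n}$. In PC, a basis of
$C_d(n)$ can be derived one element at a time, each being an axiom or a
variable times a combination of earlier elements; $O(w^2)$ lines suffice.

Conversely, some target needs a line or multiplier of degree at least
$h(n)-D$, whose list has at least $2^{\min\{v,h(n)-D\}}$ entries. If some
variable has nonempty support, then $v\ge n$ for large $n$. Otherwise the
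sets of axioms and targets are eventually constant, and
$h(n)=\Omega(n)$ forces $h(n)=S(n)=\infty$.
\end{proof}

\section{Transporting consequences along a design}\label{sec:transfer}
\subsection{The extension theorem}
A \emph{board} is a product $X\times Y$ of finite sets. Its elements are
\emph{edges}, and its rows and columns are \emph{lines}. A
\emph{matching} is a set of edges with at most one on each line. We
identify a matching $P$ with the bijection from its set of rows,
$\rows P$, to its set of columns, $\cols P$.

\begin{definition}[Design]
A design of degree $r$ is a $K$-valued function $\psi$ on the sets of at
most $r$ edges, zero on nonmatchings, such that
\begin{equation}\label{eq:design}
 \sum_{e\in\ell}\psi(P\cup\{e\})=\psi(P)
 \qquad\text{for every line $\ell$ and every $P$ with $|P|<r$.}
\end{equation}
\end{definition}

Equation~\eqref{eq:design} is automatic unless $P$ is a matching that
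avoids $\ell$. We do not require $\psi(\varnothing)=1$. If $S$ is a set of
at most $r$ rows and $M$ is a matching with $\rows M\subseteq S$, repeated
use of \eqref{eq:design} gives
\begin{equation}\label{eq:marginal}
 \sum_{P\supseteq M,\ \rows P=S}\psi(P)=\psi(M).
\end{equation}
The same holds for columns. Here and below, such sums range over matchings.

\begin{theorem}[Extension]\label{thm:extension}
Let $r\ge1$ and let $q>r$ be a power of $p$. Suppose that
$|X|,|Y|\ge2r-1$ and $|X|\equiv|Y|\pmod q$. Then every design of degree at
most $r$ on $X\times Y$ extends to a design of degree $r$.
\end{theorem}

We assume this theorem for the rest of the section. Fix $d,r,q,n,m$ as in
Theorem~\ref{thm:periodicity}. Unless otherwise stated, designs have
degree $r$ and lie on $[n]\times[m]$.

\subsection{Relabelling axioms and products}
A monomial of degree at most $d$ has at most $kd\le r$ labels in its
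support. A design $\psi$ therefore defines a linear map
\[
 \psi_*:W_d(n)\longrightarrow W_d(m),\qquad
 \psi_*\mu=\sum_{\rows P=\supp\mu}\psi(P)\,P\mu,
\]
which does not increase degree. Writing $[\nu]f$ for the coefficient of a
monomial $\nu$ in $f$, we have, for $\deg\nu\le d$,
\begin{equation}\label{eq:coefficient}
 [\nu]\,\psi_*f=\sum_{\cols P=\supp\nu}\psi(P)\,[P^{-1}\nu]f.
\end{equation}

\begin{lemma}[Axioms]\label{lem:axioms}
If $\deg f_{a,n}\le d$, then
$\psi_*f_{a,n}=\sum_{\rows P=\supp a}\psi(P)\,f_{Pa,m}$.
\end{lemma}
\begin{proof}
By \eqref{eq:stable} both sides lie in $W_d(m)$. Fix a monomial $\nu$ of
that space, and put $S=\supp a$ and $S'=\supp\nu$. Both sets have size at
most $r$.

For a permutation $g$ of $\NN$, the scalar $c(ga,\nu)=c(a,g^{-1}\nu)$
depends only on the matching $g\cap(S\times S')$. Indeed, if $g'$ gives
the same matching, some permutation $\pi$ fixing $S'$ pointwise has
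$\pi g=g'$ on $S$; then $\pi ga=g'a$ and $\pi\nu=\nu$. By M\"obius
inversion there is a function $\alpha$ on the matchings in $S\times S'$
with
\[
 c(ga,\nu)=c(a,g^{-1}\nu)=\sum_{M\subseteq g\cap(S\times S')}\alpha(M).
\]
Extend each matching $P$ to a permutation and use \eqref{eq:coefficient}.
The coefficients of $\nu$ on the two sides of the lemma become
\[
 \sum_M\alpha(M)\sum_{P\supseteq M,\ \cols P=S'}\psi(P)
 \qquad\text{and}\qquad
 \sum_M\alpha(M)\sum_{P\supseteq M,\ \rows P=S}\psi(P).
\]
By \eqref{eq:marginal}, each equals $\sum_M\alpha(M)\psi(M)$.
\end{proof}

For a matching $M$ of at most $r$ edges, the function
$P\mapsto\psi(P\cup M)$ is a design of degree $r-|M|$, directly from
\eqref{eq:design}. Use Theorem~\ref{thm:extension} to extend it to a
design $\psi^M$ of degree $r$.

\begin{lemma}[Products]\label{lem:products}
If $\mu$ is a monomial and $\deg\mu+\deg f\le d$, then
\[
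 \psi_*(\mu f)=\sum_{\rows M=\supp\mu}(M\mu)\,\psi^M_*f.
\]
\end{lemma}
\begin{proof}
We may assume that $f$ is a monomial. If $\rows P=\supp f$, then
$|M|+|P|\le kd\le r$, so $\psi^M(P)=\psi(P\cup M)$. The right side is thus
$\sum_{M,P}\psi(P\cup M)(M\mu)(Pf)$. Only pairs whose union is a matching
contribute, and these unions run once through the matchings with row set
$\supp(\mu f)$.
\end{proof}

\subsection{Transporting the consequence spaces}
\begin{proposition}\label{prop:transport}
Every design $\psi$ satisfies $\psi_*I_d(n)\subseteq I_d(m)$, and
$\psi_*V_{d,j}(n)\subseteq V_{d,j}(m)$ for all $j$.
\end{proposition}
\begin{proof}
By the two lemmas and \eqref{eq:stable}, a generator $\mu f_{a,n}$ of
$I_d(n)$ is sent to a combination of products $\mu'f_{a',m}$ whose factors
have the same degrees as $\mu$ and $f_{a,n}$. This proves the first claim.

For the second, induct on $j$ for all designs at once. The case $j=0$ is
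Lemma~\ref{lem:axioms}. Let $f\in V_{d,j}(n)\cap W_{d-1}(n)$. By induction,
each $\psi^M_*f$ lies in $V_{d,j}(m)\cap W_{d-1}(m)$. Hence
$\psi_*(x_vf)=\sum_Mx_{Mv}\,\psi^M_*f$ lies in $V_{d,j+1}(m)$.
\end{proof}

\subsection{Reaching the prescribed targets}
\begin{lemma}[Targets]\label{lem:targets}
Let $b\in\mathcal B_n$ and $b'\in\mathcal B_m$ lie in the same orbit, with
$\deg G_b^{(n)}\le d$. Then $\psi_*G_b^{(n)}=G_{b'}^{(m)}$ for some
design $\psi$.
\end{lemma}
\begin{proof}
Choose a matching $M$ with $\rows M=\supp b$ and $Mb=b'$. Delete the lines
meeting $M$. As $|M|\le t$, the remaining board has at least $2r-1$ rows
and columns, and their numbers are still congruent modulo $q$. Extension
from degree zero gives a design $\phi$ of degree $r$ on it with
$\phi(\varnothing)=1$. Put $\psi(P)=\phi(P\setminus M)$ if $P\cup M$ is a
matching, and $\psi(P)=0$ otherwise. This is a design on $[n]\times[m]$:
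on a deleted line only the edge of $M$ contributes to \eqref{eq:design},
and on any other line the equation is one for $\phi$.

Both polynomials in the claim lie in $W_d(m)$, by \eqref{eq:stable}.
Let $\nu$ be a monomial of that space and let $\cols P=\supp\nu$. If
$\psi(P)\ne0$, one permutation extends both $P$ and $M$, so
$\gamma(b,P^{-1}\nu)=\gamma(b',\nu)$. Equations~\eqref{eq:coefficient}
and~\eqref{eq:marginal} now give
$[\nu]\,\psi_*G_b^{(n)}=\gamma(b',\nu)\psi(\varnothing)=\gamma(b',\nu)$.
\end{proof}

Every orbit of target indices meets $\mathcal B_n$, so
Proposition~\ref{prop:transport} and Lemma~\ref{lem:targets} yield the
following.

\begin{corollary}\label{cor:transfer}
If all targets at size $n$ lie in $I_d(n)$, then all targets at size $m$
lie in $I_d(m)$. The same holds with $V_{d,j}$ in place of $I_d$, for
each $j$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:periodicity}]
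For $d\ge1$, apply the corollary, taking $j$ large in the case of PC. The
hypotheses are symmetric in $n$ and $m$, which gives the converse.
Finally, $h(n)=0$ says that all targets are constant, and that either they
are all zero or some axiom is a nonzero constant. By \eqref{eq:stable} and
the invariance of constant terms, this does not depend on $n\ge n_*$.
\end{proof}

\section{Extending a design when collisions are allowed}\label{sec:series}
It remains to prove Theorem~\ref{thm:extension}, which mentions neither
axioms nor proofs. Take a variable $u_e=u_{ij}$ for each edge $e=(i,j)$,
and one further variable $z$. A polynomial in the $u_e$ is
\emph{collision-free} if it has degree at most one in the variables of
each line. A \emph{form} is a homogeneous polynomial in the $u_e$.

\subsection{The design equations as a scaling law}
For each line $\ell$ define a translation and a scaling by
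\[
 T_\ell:\ u_e\longmapsto u_e+z,\qquad
 \Lambda_\ell:\ 1+u_e\longmapsto(1+z)(1+u_e)\qquad(e\in\ell),
\]
leaving the other variables fixed. A polynomial is \emph{invariant} if
every $T_\ell$ fixes it. For a power series $\Psi$ in the $u_e$, put
\[
 \Delta_\ell\Psi=\Lambda_\ell\Psi-(1+z)\Psi.
\]
Call $\Psi$ \emph{balanced to order $r$} if no $\Delta_\ell\Psi$ has a term
of total degree at most $r$, counting $z$. For a form $F$,
\begin{equation}\label{eq:lowest}
 \Delta_\ell F=(T_\ell F-F)+\text{terms of degree greater than }\deg F.
\end{equation}
In particular, balance to order $r$ depends only on the terms of degree
at most $r$.

Suppose that $\Psi=\sum_P\psi(P)\prod_{e\in P}u_e$ is collision-free.
Write $\Psi=\Psi_\ell+\sum_{e\in\ell}u_e\Psi_e$, where $\Psi_\ell$ and the
$\Psi_e$ involve no variable of $\ell$. Substitution gives
\begin{equation}\label{eq:defect}
 \Delta_\ell\Psi=z\Bigl(\sum_{e\in\ell}\Psi_e-\Psi_\ell\Bigr).
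\end{equation}
Thus $\Psi$ is balanced to order $r$ exactly when its coefficients through
degree $r$ form a design of degree $r$.

\subsection{An explicit balanced series}
\begin{lemma}\label{lem:series}
Let $q>r\ge1$ be a power of $p$, and let $X,Y$ be nonempty with
$|X|\equiv|Y|\pmod q$. If a polynomial $\Psi$ of degree less than $r$ is
balanced to order $r-1$, then $\Psi+F$ is balanced to order $r$ for some
form $F$ of degree $r$.
\end{lemma}
\begin{proof}
Call one row and one column $0$, and define power series
\[
 w_{ij}=\frac{(1+u_{ij})(1+u_{00})}{(1+u_{i0})(1+u_{0j})}-1,\qquad
 \Theta=(1+u_{00})^{2-|X|}\prod_{i\ne0}(1+u_{i0})\prod_{j\ne0}(1+u_{0j}).
\]
Every scaling fixes every $w_{ij}$. It multiplies $\Theta$ by $1+z$, except
that the scaling of row $0$ multiplies it by $(1+z)^{1+|Y|-|X|}$. Since
$(1+z)^q=1+z^q$, this factor also agrees with $1+z$ through degree $r$.
Hence $\Phi=\Theta\cdot\Psi(w)$ is balanced to order $r$.

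We claim that $\Phi$ agrees with $\Psi$ below degree $r$. If not, let $H$
be the lowest nonzero homogeneous part of $\Phi-\Psi$. This difference is
balanced to order $r-1$, so $H$ is invariant by \eqref{eq:lowest}.
Translating all rows and columns gives
\[
 H(u)=H\bigl((u_{ij}-u_{i0}-u_{0j}+u_{00})_{i,j}\bigr),
\]
and the new argument vanishes on row $0$ and column $0$. But when the
variables on those two lines are set to zero, $\Theta$ becomes $1$ and $w$
becomes $u$, so that $\Phi-\Psi$ vanishes. Hence $H=0$, a contradiction.
Take $F$ to be the part of $\Phi$ of degree $r$.
\end{proof}

\subsection{Reduction to a problem about translations}
The form just constructed may have collisions. The next proposition,
proved in Section~\ref{sec:collisions} over any field, removes them.

\begin{proposition}\label{prop:collisions}
Let $r\ge1$ and $|X|,|Y|\ge2r-1$. For each line $\ell$ let $B_\ell$ be a
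collision-free polynomial involving no variable of $\ell$. If the system
\begin{equation}\label{eq:system}
 T_\ell F-F=zB_\ell\qquad\text{for all lines }\ell
\end{equation}
is solved by a form of degree $r$, it is solved by a collision-free form
of degree $r$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
The hypotheses for $r$ imply those for smaller degrees, so it suffices to
extend a design of degree $r-1$. Let $\Psi$ be its generating polynomial,
and let $-zB_\ell$ be the part of $\Delta_\ell\Psi$ of degree $r$. By
\eqref{eq:defect}, $B_\ell$ is collision-free and avoids $\ell$. By
\eqref{eq:lowest}, a form $F$ of degree $r$ solves \eqref{eq:system}
exactly when $\Psi+F$ is balanced to order $r$. Lemma~\ref{lem:series}
supplies a solution, and Proposition~\ref{prop:collisions} a collision-free
one. The coefficients of $\Psi+F$ are then the required design.
\end{proof}

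\section{Removing collisions with a linear label budget}\label{sec:collisions}
Subtracting an invariant form preserves \eqref{eq:system}. We shall use
this freedom to lower the degree of $F$ in one line at a time.

The \emph{leading part} of a polynomial in row $i$ is its part of highest
degree in the variables of that row. Translations respect leading parts in
the following sense. The translation of another row preserves the grading
by degree in row $i$, and so does $T_i$ if $z$ is counted as a variable of
row $i$. A column translation acts on the leading part by translating only
the variables outside row $i$, up to terms of lower degree in row $i$.

\subsection{Products of differences}
Fix a row $i$. By the \emph{coefficients} of a polynomial $L$ we mean, in
this section, those of its expansion in the variables of row $i$. We seek
to write $L$ as a sum of terms
\begin{equation}\label{eq:terms}
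 (u_{ij_1}-u_{ij'_1})\cdots(u_{ij_\delta}-u_{ij'_\delta})\,H,
 \qquad H\text{ in the span of the coefficients of }L.
\end{equation}
Call a column \emph{vacant} if no coefficient of $L$ involves it.

\begin{lemma}\label{lem:differences}
Let $L$ be fixed by $T_i$, homogeneous of degree $\delta$ in row $i$, and
of degree at most one in each column. Suppose that its variables in row
$i$ lie in a set $C$ of columns, at least $2\delta-1$ of which are vacant.
Then $L$ is a sum of terms \eqref{eq:terms}, each of degree at most one in
each column, and with all $j_1,j'_1,\ldots,j_\delta,j'_\delta$ in $C$.
\end{lemma}
\begin{proof}
The case $\delta=0$ is trivial. For $\delta\ge1$ we induct on $|C|$.

Suppose that $|C|=2\delta-1$. Write $L=\sum_AL_A\prod_{j\in A}u_{ij}$, over
the $\delta$-subsets $A$ of $C$. Comparing coefficients in $T_iL=L$ gives
$\sum_{A\supseteq S}L_A=0$ whenever $|S|<\delta$. The complement of a
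$\delta$-subset $A_0$ has only $\delta-1$ elements, so inclusion--exclusion
yields
\[
 L_{A_0}=\sum_{S\subseteq C\setminus A_0}(-1)^{|S|}\sum_{A\supseteq S}L_A=0.
\]
Thus $L=0$.

Otherwise choose $j\in C$ so that $C-j$ still contains $2\delta-1$ vacant
columns. The polynomial $L'=\partial L/\partial u_{ij}$ is fixed by $T_i$
and avoids column $j$, and its coefficients are among those of $L$. By
induction it is a sum of terms $\Pi H$, where $\Pi$ is a product of
$\delta-1$ differences in $C-j$, and $H$ avoids column $j$ and the vacant
columns of $L$. For each term, choose one of those vacant columns
$j'\in C-j$ that is not among the $2\delta-2$ used by $\Pi$. Then
$(u_{ij}-u_{ij'})\Pi H$ is a term of the required kind. Subtracting all of
these from $L$ removes $u_{ij}$, and induction applies to the remainder.
\end{proof}

\subsection{Finding an unused row}
Let $Z,Z_0$ be disjoint sets of rows. Let $\mathcal I_\delta(Z,Z_0)$ be
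the space of collision-free polynomials on the rows $Z\cup Z_0$ such that
\begin{itemize}
\item each monomial has $\delta$ variables in $Z$ and one in each row of $Z_0$;
\item the polynomial is fixed by every row translation, and by every column
translation applied only to the rows in $Z$.
\end{itemize}
Thus $\mathcal I_\delta(Z,\varnothing)$ is the space of invariant
collision-free forms of degree $\delta$ on the rows $Z$. We use two
observations, for $\delta\ge1$ and distinct $i,i'\in Z$.
\begin{enumerate}[label=(\alph*)]
\item If $L\in\mathcal I_\delta(Z,Z_0)$, then the part of $L$ involving row
$i$ lies in $\mathcal I_{\delta-1}(Z-i,Z_0+i)$. This follows by taking
leading parts.
\item If $L\in\mathcal I_{\delta-1}(Z-i-i',Z_0+i)$, then substituting
$u_{ij}-u_{i'j}$ for every $u_{ij}$ gives a polynomial
$L^{i'}\in\mathcal I_\delta(Z,Z_0)$ whose part involving row $i$ is $L$.
Indeed, $L$ is linear in row $i$ and avoids row $i'$, so no collision
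arises. The differences $u_{ij}-u_{i'j}$ are fixed by column translations
and are merely translated by $T_i$ and $T_{i'}$.
\end{enumerate}

\begin{lemma}\label{lem:spare}
If $|Z|\ge2\delta+1$, then
$\mathcal I_\delta(Z,Z_0)=\sum_{i\in Z}\mathcal I_\delta(Z-i,Z_0)$.
\end{lemma}
\begin{proof}
Each summand is contained in the left side. For the converse, induct on
$\delta$; the case $\delta=0$ is clear. Let $L\in\mathcal I_\delta(Z,Z_0)$
with $\delta\ge1$, and pick $i\in Z$. Since $|Z|-2\ge2(\delta-1)+1$, we may
apply the induction hypothesis twice to the part of $L$ involving row $i$.
By (a), this writes that part as
\[
 \sum_{i',i''}L_{i'i''},\qquad
 L_{i'i''}\in\mathcal I_{\delta-1}(Z-i-i'-i'',Z_0+i),
\]
where $i,i',i''$ are distinct. By (b), $(L_{i'i''})^{i'}$ lies in
$\mathcal I_\delta(Z-i'',Z_0)$, and $L-\sum(L_{i'i''})^{i'}$ lies in
$\mathcal I_\delta(Z-i,Z_0)$.
\end{proof}

\subsection{The correction}
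\begin{proof}[Proof of Proposition~\ref{prop:collisions}]
We temporarily enlarge the board by \emph{auxiliary} rows and columns,
setting $B_\ell=0$ on each. A solution $F$ remains a solution after such an
enlargement.

Suppose that $F$ has degree $\delta$ in row $i$, where either $\delta\ge2$,
or $\delta=1$ and the row is auxiliary. Let $L$ be its leading part in that
row. Every right side of \eqref{eq:system} has degree less than $\delta$ in
row $i$. For $zB_i$ this remains true when $z$ is counted, since $B_i$
avoids row $i$ and is zero if the row is auxiliary. Taking leading parts in
\eqref{eq:system} therefore shows that
\begin{equation}\label{eq:leading}
 \parbox{0.8\textwidth}{$L$ is fixed by all row translations, and by all
 column translations applied only outside row $i$.}
\end{equation}
In particular, the coefficients of $L$ are invariant forms.

\emph{Lowering a row.} Let $\delta\ge2$, and suppose that $L$ is written as
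a sum of terms \eqref{eq:terms}. Add $\delta$ new auxiliary rows. In each
term assign these rows to the $\delta$ differences, one each, and replace
the difference $u_{ij}-u_{ij'}$ with assigned row $i'$ by the invariant form
\[
 u_{ij}-u_{ij'}-u_{i'j}+u_{i'j'}.
\]
The resulting sum $\widehat L$ is invariant and has leading part $L$ in row
$i$. Hence $F-\widehat L$ is a solution of lower degree in row $i$. It has
degree at most one in the new rows, and its degree in the other rows has
not risen. The replacement leaves the column degrees of each term unchanged.

\emph{Step 1: remove the collisions on one side.} An expression
\eqref{eq:terms} always exists. Indeed, $T_iL=L$ allows us to substitute
$u_{ij}-u_{i0}$ for every $u_{ij}$, where $0$ is any fixed column. Finitely
many lowerings therefore bring every row degree down to at most one. We
apply this argument with rows and columns interchanged, and obtain a
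solution of degree at most one in every \emph{column}.

\emph{Step 2: remove the collisions on the other side.} While some row has
degree $\delta\ge2$, add $2\delta-1$ new auxiliary columns. They are vacant,
so Lemma~\ref{lem:differences} writes $L$ as a sum of terms
\eqref{eq:terms} of degree at most one in each column. Lowering the row
with this expression creates no collision in a column. After finitely many
lowerings, $F$ is collision-free.

\emph{Step 3: remove the auxiliary lines.} Let $i$ be an auxiliary row, and
let $Z$ consist of all the other rows of the current board. By
\eqref{eq:leading}, the part of $F$ involving row $i$ lies in
$\mathcal I_{r-1}(Z,\{i\})$. Since $|Z|\ge|X|\ge2r-1$,
Lemma~\ref{lem:spare} writes it as $\sum_{i'\in Z}L_{i'}$ with
$L_{i'}\in\mathcal I_{r-1}(Z-i',\{i\})$. By (b), each $(L_{i'})^{i'}$ is an
invariant collision-free form of degree $r$ on the current board. Thus
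$F-\sum_{i'}(L_{i'})^{i'}$ is a collision-free solution that avoids row
$i$, and the row can be deleted. Delete all auxiliary rows in this way, and
then, symmetrically, all auxiliary columns. What remains is a
collision-free solution on $X\times Y$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:extension}
and~\ref{thm:periodicity}.

\section{A uniform NS--PC comparison}\label{sec:comparison}
Corollary~\ref{cor:transfer} preserves the stage $j$ of the PC closure. We
can therefore bound that stage in a small universe and carry the bound to
a large one.

\begin{theorem}\label{thm:comparison}
Put $\rho(d)=d+\dim W_d\bigl(N(d)+Q(d)\bigr)$ and $\rho(\infty)=\infty$.
For every $n$,
\[
 h_{\PC}(n)\le h_{\NS}(n)\le\rho\bigl(h_{\PC}(n)\bigr).
\]
Consequently the two profiles have the same type.
\end{theorem}
\begin{proof}
The first inequality follows from \eqref{eq:spaces}. For the second, let
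$h_{\PC}(n)=d<\infty$ and put $j=\rho(d)-d$. By \eqref{eq:spaces} it
suffices to show that the targets at size $n$ lie in $V_{d,j}(n)$. This is
clear if $d=0$, and follows from \eqref{eq:spaces} if $n\le N(d)+Q(d)$.
Otherwise choose $m\equiv n\pmod{Q(d)}$ with $N(d)\le m<N(d)+Q(d)$. By
periodicity, the targets at size $m$ lie in $C_d(m)=V_{d,j}(m)$. Now apply
Corollary~\ref{cor:transfer} from $m$ to $n$.

The function $\rho$ is nondecreasing, so the two profiles are eventually
bounded together. If $d\in E(h_{\PC})$, then $h_{\NS}$ lies infinitely
often in the finite interval $[d,\rho(d)]$, which therefore meets
$E(h_{\NS})$. Similarly, if $e\in E(h_{\NS})$, then some $d\in E(h_{\PC})$
has $d\le e\le\rho(d)$. Hence the two recurring sets are empty together and
infinite together. These three properties determine the type.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The classification for all uniform requests reduces to the extension of
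designs for a single principle, the existence of a bijection. Each
quantitative feature has one source. The prime-power period comes from the
identity $(1+z)^q=1+z^q$ in Lemma~\ref{lem:series}. The linear onset comes
from Lemma~\ref{lem:spare}, which needs two further rows for each unit of
degree.

\paragraph{Scope and verification.}
We have proved the periodicity theorem and the four-way classification
of~\cite{Riis}, with their constants and with agreement of the NS and PC
types. That paper also contains results outside the classification
theorem, which are not reproved here: examples of the four types,
undecidability, a topological reformulation, and an NS--PC comparison for
non-uniform targets. The arguments above are written proofs and have not
been formalised.

\end{document}
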